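\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\nn}{{\mathbf n}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the structure theorem for\\ affine processes with compact state space}
\author{Claude}
\date{Autonomous unpublished manuscript}
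\maketitle

\begin{abstract}
Kr\"uhner and Larsson showed that an affine process on a compact set has no diffusion, and that its jumps are driven by a Markov chain on a finite part of a lattice. We give a short proof of their theorem in full. It rests on two observations: (i) by the divergence theorem, the diffusion matrix integrates to zero over the convex hull of the state space; (ii) the Radon--Nikodym density of the jump kernel, viewed as a function of the state, is a jump counter.
\\[2ex]
\noindent{\textbf{Keywords:} Affine processes, Compact state space, Jump counters, Divergence theorem.}
\\[2ex]
\noindent{\textbf{MSC2020 subject classifications:} 60J25, 60J27, 60J76.}
\end{abstract}

\section{Introduction}

The geometry of a state space determines which affine processes it can carry. There are large families of such processes on $\R^m_+\times\R^n$ \citep{DFS03}, on the positive semidefinite matrices \citep{CFMT11}, and on certain polyhedral and quadratic sets \citep{SV12}. Compact sets are far more restrictive. The main theorem of \citet{KL18} says that they allow no diffusion, and that in suitable coordinates the process splits into a lattice-valued Markov chain and a second component whose jumps are triggered by that chain. The purpose of this paper is to give a simpler proof of this theorem.

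The only earlier proof we know of is the original one, and its work is concentrated in two places.\footnote{Results of \citet{KL18} are numbered here as in arXiv:1706.07579.} To rule out diffusion, it splits off the kernel of the diffusion matrix, lifts normal vectors from a section of the convex hull of the state space, changes the metric, and derives a contradiction from a farthest point (Proposition~3.4 and Lemmas~A.1--A.3 there). We replace these steps by one application of the divergence theorem, which is insensitive to degeneracy of the matrix. To describe the jumps, it factorizes the jump kernel near each jump size, by following chains of nearly equal jumps and controlling the accumulated error, and then patches the factorizations together (Lemmas~4.3, 4.4 and~4.6 there). We work instead with a density of the kernel. This isolates a single jump size, so there is no error to control and nothing to patch.

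Several ideas come from earlier work. From \citet{KL18} we keep the passage to the convex hull, the notion of a jump counter, the reason why normalized counters are integer-valued, and the way the theorem follows once counters are used as coordinates. The invariance conditions from which we start, and their link with the maximum principle, are standard; see \citet[Proposition~3.1]{SV12} and \citet[Section~2]{CLS18}. Integration by parts with a diffusion matrix that annihilates the normal is familiar from the study of polynomial diffusions, as in \citet{BOZ21}. Our use of it is an infinitesimal form of the classical fact that the affine symmetries of a convex body fix its centroid. No result from these papers is assumed. Beyond elementary measure theory and convexity we use only the divergence theorem, It\^o's formula, and the compensation formula, each stated where it is needed.

Section~\ref{S:setup} contains the definitions and the theorem. Diffusion is treated in Section~\ref{S:diff} and jumps in Section~\ref{S:jumps}; these two sections are independent. Appendix~\ref{S:app} verifies the invariance conditions. We write $\N=\{0,1,2,\ldots\}$ and $\R^0=\{0\}$. The symmetric $d\times d$ matrices are denoted by $\mathbb S^d$, and the differences of positive Radon measures on $\R^d\setminus\{0\}$ by $\mathfrak M^d_*$. Our reference for semimartingales is \citet{JS03}.

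\section{Setup and main result} \label{S:setup}

The setting is that of \citet{KL18}. The state space is a compact set $E\subset\R^d$, $d\ge1$, whose affine span is $\R^d$. On a measurable space with a right-continuous filtration $(\Fcal_t)_{t\ge0}$ we are given an $E$-valued c\`adl\`ag adapted process $X$, with $X_{0-}=X_0$, and probability measures $\P_x$, $x\in E$. Under $\P_x$, the process $X$ is a semimartingale starting at $x$.

\begin{definition} \label{D:affine}
The process $X$ is {\em affine} with {\em triplet} $(b,c,F)$ if, under every $\P_x$, its characteristics are
\[
B_t=\int_0^t b(X_{s-})ds, \qquad C_t=\int_0^t c(X_{s-})ds, \qquad \nu(dt,d\xi)=F(X_{t-},d\xi)dt.
\]
Here $b$, $c$, $F$ are affine maps from $\R^d$ to $\R^d$, $\mathbb S^d$, $\mathfrak M^d_*$, respectively. For $x\in E$, the matrix $c(x)$ is required to be positive semidefinite, and $F(x,\cdot)$ to be a positive measure that integrates $\|\xi\|^2\wedge1$.
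\end{definition}

Passing from one truncation function $\chi$ to another one $\chi'$ adds the affine function $\int(\chi'-\chi)(\xi)F(x,d\xi)$ to $b(x)$, so the definition does not depend on this choice. The set of possible jump sizes is
\[
S=\bigcup_{x\in E}\supp F(x,\cdot)\setminus\{0\}.
\]

\begin{definition} \label{D:jc}
Let $u\in S$. A nonzero affine function $\psi\colon\R^d\to\R$ is a {\em jump counter} for $u$ if it is nonnegative on $E$, and $x+u\in E$ holds for every $x\in E$ with $\psi(x)>0$. It is {\em normalized} if $\psi(u)-\psi(0)=-1$.
\end{definition}

We can now state the result to be proved.

\begin{theorem}[{\citealp[Theorem~2.3]{KL18}}] \label{T:main}
If $X$ is affine with triplet $(b,c,F)$ and compact state space $E$, then $c=0$. Moreover, one can find $k\in\{0,\ldots,d\}$ and an invertible affine map $T\colon\R^d\to\R^d$ such that, writing $T(X)=(Y,Z)$ with $Y$ in $\R^k$ and $Z$ in $\R^{d-k}$,
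\begin{enumerate}
\item\label{main:1} $T(E)\subseteq\N^k\times\R^{d-k}$;
\item\label{main:2} $Y$ is an affine process and a Markov process;
\item\label{main:3} almost surely, $\{t\ge0\colon\Delta Z_t\ne0\}\subseteq\{t\ge0\colon\Delta Y_t\ne0\}$, and there is an affine map $F^Z\colon\R^k\to\mathfrak M^{d-k}_*$ such that $Z$ has jump characteristic $F^Z(Y_{t-},d\zeta)dt$;
\item\label{main:4} for $j=1,\ldots,k$, the $j$th coordinate function on $\R^d$ is a normalized jump counter of the process $(Y,Z)$.
\end{enumerate}
\end{theorem}

The two halves of this statement are Theorems~\ref{T:diff} and~\ref{T:jumps} below. They are derived from the following standard conditions, which say that $X$ can neither jump nor diffuse out of $E$. A proof is included in Appendix~\ref{S:app}. From now on, $X$ is as in Theorem~\ref{T:main}.

\begin{lemma} \label{L:inv}
Let $x\in E$.
\begin{enumerate}
\item\label{inv:1} The measure $F(x,\cdot)$ is concentrated on $E-x$.
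\item\label{inv:2} If $u\in\R^d$ and $x$ maximizes $\langle u,\cdot\rangle$ over $E$, then $c(x)u=0$.
\end{enumerate}
\end{lemma}

\section{Diffusion} \label{S:diff}

This section establishes the first half of Theorem~\ref{T:main}.

\begin{theorem} \label{T:diff}
The map $c$ is identically zero.
\end{theorem}

A compact convex set $K\subset\R^d$ with nonempty interior has Lipschitz boundary. The divergence theorem \citep[Section~4.3]{EG92} therefore gives
\begin{equation} \label{eq:div}
\int_K \diver V\,dx=\int_{\partial K}\langle V,\nn\rangle\,d\sigma
\end{equation}
for every $C^1$ vector field $V$ on $\R^d$. Here $\sigma$ is surface measure and $\nn(x)$ is the outer unit normal, which exists at $\sigma$-almost every $x\in\partial K$. By convexity, such a point $x$ maximizes $\langle\nn(x),\cdot\rangle$ over $K$.

\begin{proof}[Proof of Theorem~\ref{T:diff}]
The set $K=\conv(E)$ is compact with nonempty interior, and the affine map $c$ is positive semidefinite on it. Let $x\in\partial K$ have outer normal $\nn(x)$, and write $x$ as a convex combination, with positive weights, of points of $E$. Each of these points must also maximize $\langle\nn(x),\cdot\rangle$. Applying Lemma~\ref{L:inv}\ref{inv:2} to them and averaging, we get $c(x)\nn(x)=0$.

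Now let $m$ be the centroid of $K$, fix $v\in\R^d$, and put
\[
V(x)=\langle v,x-m\rangle\,c(x)v.
\]
Since $c(x)$ is symmetric, $\langle V,\nn\rangle=0$ almost everywhere on $\partial K$. The affine vector field $x\mapsto c(x)v$ has constant divergence, say $\kappa$, so that
\[
\diver V(x)=\langle v,c(x)v\rangle+\kappa\langle v,x-m\rangle.
\]
The last term integrates to zero over $K$ by the choice of $m$. Hence \eqref{eq:div} reads
\[
\int_K\langle v,c(x)v\rangle\,dx=0.
\]
The integrand is affine and nonnegative on $K$. It therefore vanishes on the interior of $K$, and thus on $\R^d$. As $v$ was arbitrary, $c=0$.
\end{proof}

\section{Jumps} \label{S:jumps}

We turn to the second half of Theorem~\ref{T:main}, and begin by writing down a density for $F$. Pick affinely independent points $x_0,\ldots,x_d\in E$ and set
\[
\mu=F(x_0,\cdot)+\cdots+F(x_d,\cdot).
\]
This measure on $\R^d\setminus\{0\}$ is finite outside every neighborhood of the origin. The Radon--Nikodym theorem gives Borel functions $g_i$ with $F(x_i,d\xi)=g_i(\xi)\mu(d\xi)$, and we may take $g_i\ge0$ and $\sum_i g_i=1$ everywhere. For each $\xi\ne0$, let $\phi_\xi$ be the affine function on $\R^d$ with $\phi_\xi(x_i)=g_i(\xi)$ for $i=0,\ldots,d$. For fixed $x$, the function $\xi\mapsto\phi_\xi(x)$ is a linear combination of the $g_i$, hence bounded and Borel. We have
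\begin{equation} \label{eq:density}
F(x,d\xi)=\phi_\xi(x)\,\mu(d\xi), \qquad x\in\R^d,
\end{equation}
because both sides are affine in $x$ and agree at $x_0,\ldots,x_d$.

\begin{lemma} \label{L:counter}
The measure $\mu$ is concentrated on a Borel set $S_0\subseteq S$ with the following property. For every $\xi\in S_0$, some positive multiple $\psi_\xi$ of $\phi_\xi$ is a normalized jump counter for $\xi$ and satisfies $\psi_\xi(E)\subseteq\N$.
\end{lemma}

\begin{proof}
For fixed $x\in E$, the measure \eqref{eq:density} is positive, and it is concentrated on $E-x$ by Lemma~\ref{L:inv}\ref{inv:1}. Thus $\mu$-almost every $\xi$ satisfies
\begin{equation} \label{eq:closed}
\phi_\xi(x)\ge0 \qquad\text{and}\qquad \phi_\xi(x)\dist(x+\xi,E)=0.
\end{equation}
Let $S_0$ consist of the nonzero $\xi\in\supp\mu$ that satisfy \eqref{eq:closed} for all $x$ in a fixed countable dense subset of $E$. This is a Borel set with $\mu$-null complement, and it lies in $S$ because $\supp\mu=\bigcup_i\supp F(x_i,\cdot)$.

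Let $\xi\in S_0$. By continuity in $x$, \eqref{eq:closed} holds for all $x\in E$. Since $E$ is closed and $\phi_\xi(x_i)>0$ for some $i$, this says that $\phi_\xi$ is a jump counter for $\xi$. Put $a=\phi_\xi(0)-\phi_\xi(\xi)$. Given $x\in E$, boundedness of $E$ provides a largest $n\in\N$ with $x+n\xi\in E$. The counter must vanish at that point, so
\[
0=\phi_\xi(x+n\xi)=\phi_\xi(x)-na.
\]
Hence $\phi_\xi(E)\subseteq a\N$. As $\phi_\xi$ takes a positive value on $E$, we have $a>0$, and $\psi_\xi=\phi_\xi/a$ is as required.
\end{proof}

It remains to use a maximal independent family of these counters as coordinates. We will need the compensation formula \citep[Theorem~II.1.8]{JS03}: the jump characteristic $\nu$ is the predictable random measure, unique up to a nullset, such that
\begin{equation} \label{eq:comp}
\E_x\bigg[\sum_{t\colon\Delta X_t\ne0}W(t,\Delta X_t)\bigg]=\E_x\bigg[\int W(t,\xi)\,\nu(dt,d\xi)\bigg]
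\end{equation}
for all nonnegative predictable $W$.

\begin{theorem} \label{T:jumps}
There exist $k$ and $T$ with properties \ref{main:1}--\ref{main:4} of Theorem~\ref{T:main}.
\end{theorem}

\begin{proof}
Choose $u_1,\ldots,u_k\in S_0$ such that the gradients $\nabla\psi_{u_1},\ldots,\nabla\psi_{u_k}$ form a basis of the span of $\{\nabla\psi_\xi\colon\xi\in S_0\}$; if $S_0$ is empty, then $k=0$. Let $T$ be any invertible affine map whose first $k$ components are $\psi_{u_1},\ldots,\psi_{u_k}$, and let $L$ be its linear part. The process $T(X)$ is again affine, and \eqref{eq:density} and Lemma~\ref{L:counter} carry over to it when states are mapped by $T$ and jump sizes by $L$. We may thus assume that $T$ is the identity.

Then $\psi_{u_j}$ is the $j$th coordinate function, so Lemma~\ref{L:counter} gives \ref{main:1} and~\ref{main:4}. Write states as $x=(y,z)$ and jump sizes as $\xi=(\eta,\zeta)$, both in $\R^k\times\R^{d-k}$. By the choice of the $u_j$,
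\begin{equation} \label{eq:only y}
\text{$\phi_\xi(y,z)$ does not depend on $z$ when $\xi\in S_0$.}
\end{equation}

We next prove \ref{main:3}. Each $\xi=(\eta,\zeta)\in S_0$ has $\phi_\xi(\xi)\ne\phi_\xi(0)$, and hence $\eta\ne0$ by~\eqref{eq:only y}. So $\mu$, and with it $\nu$, puts no mass on $\{\eta=0\}$. Taking $W=\mathbf 1_{\{\eta=0\}}$ in \eqref{eq:comp} shows that, almost surely, $Y$ jumps whenever $X$ does. Furthermore, \eqref{eq:density} and \eqref{eq:only y} give $F((y,z),\cdot)=F((y,0),\cdot)$. Consider the marginals
\[
F^Y(y,d\eta)=F\big((y,0),d\eta\times\R^{d-k}\big), \qquad F^Z(y,d\zeta)=F\big((y,0),\R^k\times d\zeta\big),
\]
restricted to $\eta\ne0$ and $\zeta\ne0$, respectively. They are affine in $y$, and they belong to $\mathfrak M^k_*$ and $\mathfrak M^{d-k}_*$ because $\mu$ is finite away from the origin. Applying \eqref{eq:comp} to functions $W$ that involve only $\eta$ or only $\zeta$, we see that $Y$ and $Z$ have jump characteristics $F^Y(Y_{t-},d\eta)dt$ and $F^Z(Y_{t-},d\zeta)dt$. In particular, \ref{main:3} holds.

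Finally we prove \ref{main:2}. The process $Y$ takes values in the projection $E^Y$ of $E$, a finite subset of $\N^k$. Being c\`adl\`ag, it is piecewise constant, and its jumps have length at least one. Its first two characteristics therefore vanish for the truncation function $\eta\mathbf 1_{\{\|\eta\|<1\}}$. For $(y,z)\in E$, the measure $F^Y(y,\cdot)$ is a marginal of $F((y,z),\cdot)$, so it is positive and integrates $\|\eta\|^2\wedge1$. Thus $Y$ is affine with triplet $(0,0,F^Y)$.

For the Markov property we derive Kolmogorov's forward equation. Let $Q$ be the matrix indexed by $E^Y$ with off-diagonal entries $Q(y,y')=F^Y(y,\{y'-y\})$ and zero row sums. Fix $x\in E$, $s\ge0$ and $A\in\Fcal_s$, and for $t\ge s$ define the row vector $p_t$ by $p_t(y)=\P_x(A\cap\{Y_t=y\})$. By \eqref{eq:comp}, the number of jumps from $y$ to $y'$ during $(s,t]$, multiplied by $\mathbf 1_A$, has expectation $\int_s^t p_r(y)Q(y,y')dr$. Subtracting departures from arrivals at each state gives
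\[
p_t=p_s+\int_s^t p_rQ\,dr, \qquad\text{that is,}\qquad p_t=p_se^{(t-s)Q}.
\]
Since $A$ was arbitrary, $\P_x(Y_t=y'\mid\Fcal_s)=e^{(t-s)Q}(Y_s,y')$. So $Y$ is a Markov chain with generator $Q$, and its law under $\P_{(y,z)}$ depends on $y$ alone.
\end{proof}

Theorems~\ref{T:diff} and~\ref{T:jumps} together prove Theorem~\ref{T:main}.

\begin{remark}
Although the theorem does not require it, one also recovers the fact that every $u\in S$ has a normalized jump counter \citep[Proposition~4.5]{KL18}. Indeed, if $\xi\in S_0$, $x\in E$ and $\psi_\xi(x)=n$, then $x,x+\xi,\ldots,x+n\xi$ lie in $E$ and have distinct $y$-components, so $n<\#E^Y$. As $\psi_\xi$ is determined by its values on $E^Y$, only finitely many different functions $\psi_\xi$ occur. By \eqref{eq:density}, any $u\in S$ is a limit of points of $S_0$, which we may then take to share one counter. Since $E$ is closed, this is a normalized jump counter for $u$ as well.
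\end{remark}

\appendix

\section{The maximum principle} \label{S:app}

Here we give the usual test function argument for the invariance conditions.

\begin{proof}[Proof of Lemma~\ref{L:inv}]
Choose the truncation function so that $\chi(\xi)=\xi$ on the bounded set $E-E$. For $f\in C_c^\infty(\R^d)$ and $x\in E$, define
\begin{align*}
\Gcal f(x)&=\langle b(x),\nabla f(x)\rangle+\frac12\tr\big(c(x)\nabla^2f(x)\big)\\
&\quad+\int\big(f(x+\xi)-f(x)-\langle\chi(\xi),\nabla f(x)\rangle\big)F(x,d\xi).
\end{align*}
The integrand is continuous in $x$ and bounded by a constant times $\|\xi\|^2\wedge1$. Also, $F(x,\cdot)$ is a linear combination, with coefficients affine in $x$, of its values at $d+1$ affinely independent points of $E$. By dominated convergence, $\Gcal f$ is continuous, hence bounded, on $E$. It\^o's formula, in the form of \citet[Theorem~II.2.42]{JS03}, says that $f(X_t)-f(X_0)-\int_0^t\Gcal f(X_s)ds$ is a local martingale. It is bounded on bounded time intervals, so it is a martingale. Right-continuity of $X$ then gives $\Gcal f(x)=\lim_{t\downarrow0}(\E_x[f(X_t)]-f(x))/t$. Consequently,
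\begin{equation} \label{eq:max}
\text{$\Gcal f(x)\le0$ whenever $x$ maximizes $f$ over $E$.}
\end{equation}

For \ref{inv:1}, let $f\ge0$ have support in the open set $\R^d\setminus E$. Then \eqref{eq:max} becomes $\int f(x+\xi)F(x,d\xi)\le0$. Since this holds for all such $f$, the measure $F(x,\cdot)$ vanishes outside $E-x$.

For \ref{inv:2}, let $r>0$ and let $f$ agree with $e^{r\langle u,\,\cdot\,-x\rangle}$ on a neighborhood of $E$. By \ref{inv:1}, the integral in $\Gcal f(x)$ extends only over $E-x$, where its integrand is $e^{r\langle u,\xi\rangle}-1-r\langle u,\xi\rangle\ge0$. So \eqref{eq:max} yields
\[
r\langle b(x),u\rangle+\frac{r^2}{2}\langle u,c(x)u\rangle\le0.
\]
Dividing by $r^2$ and letting $r\to\infty$, we obtain $\langle u,c(x)u\rangle\le0$. As $c(x)$ is positive semidefinite, $c(x)u=0$.
\end{proof}

\end{document}
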